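\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gp}[1]{\langle #1 \rangle}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Quadratic equations in free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Diophantine problem for quadratic equations in a free solvable group of rank at least $2$ is decidable if and only if the derived length is at most $2$. In free metabelian groups the problem is $\NP$-complete, which removes the orientability assumption from a theorem of Lysenok and Ushakov. In derived length $3$ and higher it is undecidable already for spherical equations with a fixed number of coefficients.
\end{abstract}

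\maketitle

\section{Introduction}

An \emph{equation} in a group $G$ has the form $W=1$, where $W$ is a word in variables, their inverses and elements of $G$. It is \emph{solvable} if some substitution of elements of $G$ for the variables makes it true.

\medskip\noindent
\textbf{Diophantine problem} for a class of equations in $G$.
Given an equation from the class, with constants written as words in the generators of $G$, determine whether it is solvable.

\subsection{Quadratic equations}

An equation is \emph{quadratic} if each of its variables appears twice. We put $[x,y]=xyx^{-1}y^{-1}$. In polynomial time, a quadratic equation can be replaced by an equivalent one in one of the \emph{standard forms}
\begin{align}
[x_1,y_1]\cdots[x_g,y_g]\; z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1}&=1 \qquad (g\ge0), \label{eq:or}\\
x_1^2\cdots x_g^2\; z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1}&=1 \qquad (g\ge1), \label{eq:nonor}
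\end{align}
see \cite[Proposition 1]{LU21}. These are called \emph{orientable} and \emph{non-orientable}, respectively. The number $g$ is the \emph{genus} and the $c_j\in G$ are the \emph{coefficients}. Equations of genus $0$ are called \emph{spherical}.

\subsection{Main results}

Let $S_{n,d}$ be the free solvable group of rank $n\ge2$ and derived length $d$, and let $M_n=S_{n,2}$ be the free metabelian group. Lysenok and Ushakov \cite{LU21} proved that the Diophantine problem for \emph{orientable} quadratic equations in $M_n$ is decidable. We treat all quadratic equations and all derived lengths.

\begin{theorem}\label{th:main}
The Diophantine problem for quadratic equations in $S_{n,d}$ is decidable if and only if $d\le2$.
\end{theorem}

The case $d=1$ is linear algebra. The other cases follow from three more precise statements.

\begin{theorem}\label{th:NP}
The Diophantine problem for quadratic equations in $M_n$ is $\NP$-complete. It belongs to $\NP$ even if $n$ is a part of the input, and for each $n\ge 2$ it is $\NP$-hard already for non-orientable equations of genus~$1$.
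\end{theorem}

\begin{theorem}\label{th:P}
For fixed $n$ and $m$, solvability of equations \eqref{eq:or} and \eqref{eq:nonor} in $M_n$ is decidable in polynomial time. For equations \eqref{eq:nonor} the same is true if $g$ and $m$ are fixed and $n$ is a part of the input.
\end{theorem}

\begin{theorem}\label{th:undec}
There is a number $m_0$ such that, for all $n\ge2$ and $d\ge3$, the Diophantine problem for spherical equations with $m_0$ coefficients in $S_{n,d}$ is undecidable.
\end{theorem}

This settles two of the problems posed in \cite{LU21}. One is the non-orientable case in $M_n$. The other concerns groups $F/N'$, where $F$ is free and $N\trianglelefteq F$. By \cite{GSU}, the conjugacy problem in $F/N'$ is decidable whenever the power problem in $F/N$ is, and the question was whether this extends to spherical equations. By Theorem \ref{th:undec} it fails for $F/N=M_2$, where even the subgroup membership problem is decidable \cite{Romanovskii}.

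\subsection{Known facts on equations in solvable groups}

General equations are undecidable in $M_n$ by Roman'kov \cite{Rom79}, and systems of equations are undecidable in all non-abelian free solvable groups by Garreta, Miasnikov and Ovchinnikov \cite{GMO}. Spherical equations in $M_n$ were solved in \cite{LU16}. In \cite{LU21} it is shown that the problem for orientable equations in $M_n$ is $\NP$-complete, also when $n$ is a part of the input, and is polynomial for fixed $n$, $g$ and $m$. As $M_n$ has commutator width $n$ \cite{AR}, one may assume $g\le n$ in \eqref{eq:or}. We rely on these results for the orientable parts of Theorems \ref{th:NP} and \ref{th:P}.

Quadratic equations have since been solved in the metabelian Baumslag--Solitar groups and in the lamplighter group \cite{KLM,MU,UW1}, and orientable ones in wreath products of finitely generated abelian groups \cite{PDWB,UW2}. Undecidability was known for specially constructed groups: a nilpotent group of class $2$ (Roman'kov \cite{Rom16}) and, for spherical equations, an abelian-by-cyclic group (Dong \cite{Dong}). Like Dong, we encode Hilbert's tenth problem in a module truncated by a power of the augmentation ideal. In \cite{Dong} the relations of the module are built into the group. Here the group is prescribed, so the equation itself has to impose them.

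Our treatment of $M_n$ follows the plan of \cite{LU16,LU21}, from which we take the reduction to the abelianization and the cluster argument. The new points are an obstruction modulo $2$ that detects products of squares (Lemma \ref{lm:kernel}), and the arguments of Propositions \ref{pr:L} and \ref{pr:cert}, which replace the symplectic and lattice reduction used in \cite{LU21}.

\section{Preliminaries}

\subsection{Elements of $M_n$ as chains}\label{se:chains}

Let $a_1,\dots,a_n$ be free generators of $M_n$, and let $h\mapsto\bar h$ be the projection onto $A=M_n/M_n'\simeq\Z^n$. We write $t^v$ for the element of the group ring $\Z A$ corresponding to $v\in A$. The Cayley graph of $A$ has an edge $e$ from $e^-=v$ to $e^+=v+\bar a_i$ for all $v$ and $i$. The free abelian group $C$ on the edges is a $\Z A$-module, and we call its elements $\pm e$ \emph{signed edges}. The image of the boundary map $\partial e=t^{e^+}-t^{e^-}$ is the kernel of the augmentation $\varepsilon\colon\Z A\to\Z$. Put $Z=\ker\partial$.

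A word $h$ is read along a path from $0$ to $\bar h$. Let $\sigma(h)\in C$ be the sum of the $|h|$ signed edges of this path. By the Magnus embedding theorem (see \cite{MRUV}), $\sigma$ is well defined on $M_n$ and restricts to an isomorphism of $\Z A$-modules $M_n'\to Z$. Clearly $\sigma(hh')=\sigma(h)+t^{\bar h}\sigma(h')$. For $n=2$ the unit squares form a basis of $Z$, so $M_2'$ is a free $\Z A$-module generated by $[a_1,a_2]$.

\subsection{Lifting solutions}

Let $N$ be an abelian normal subgroup of a group $G$. We regard $N$ as a left $\Z[G/N]$-module under conjugation. The next lemma is a general form of an argument from \cite{LU21}.

\begin{lemma}\label{lm:lift}
Let $W$ be the left-hand side of \eqref{eq:nonor}, with $g=0$ allowed. Let $\mathbf y=(x_1,\dots,x_g,z_1,\dots,z_m)$ be a tuple in $G$, and let $J$ be the right ideal of $\Z[G/N]$ generated by all $1+x_i$ and $1-z_jc_jz_j^{-1}$. Then $W=1$ has a solution congruent to $\mathbf y$ modulo $N$ if and only if $W(\mathbf y)\in J\cdot N$.
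\end{lemma}

\begin{proof}
Let $q_1,\dots,q_{g+m}$ be the factors $x_i^2$ and $z_jc_jz_j^{-1}$ of $W(\mathbf y)$, and let $f_1,\dots,f_{g+m}$ be the corresponding generators of $J$. Multiplying the $k$th entry of $\mathbf y$ on the left by $\mu_k\in N$ multiplies $q_k$ on the left by $f_k\cdot\mu_k$. Doing this for all $k$ multiplies $W(\mathbf y)$ on the left by $\sum_k q_1\cdots q_{k-1}f_k\cdot\mu_k$. So it suffices to show that the elements $q_1\cdots q_{k-1}f_k$ generate $J$.

Let $J_k$ be the right ideal generated by $f_1,\dots,f_k$. The elements $q\in G/N$ with $1-q\in J_k$ form a subgroup. It contains $q_1,\dots,q_k$, because $1-x^2=(1+x)(1-x)$. Hence $q_1\cdots q_{k-1}f_k\equiv f_k$ modulo $J_{k-1}$, and the claim follows by induction.
\end{proof}

\section{Abelian reduction}\label{se:abelian}

Fix an equation \eqref{eq:nonor} in $M_n$ and put $D=\sum_j|c_j|$. We may assume that $m,D\ge1$. With a tuple $u=(u_1,\dots,u_g)\in A^g$ we associate the groups
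\[
L=\gp{u_1,\dots,u_g,\bar c_1,\dots,\bar c_m},\qquad V=L/2L,
\]
and the group of units
\[
\Lambda=\gp{-t^{u_1},\dots,-t^{u_g},t^{\bar c_1},\dots,t^{\bar c_m}}\subset\Z A .
\]
Note that $t^{2\ell}\in\Lambda$ for all $\ell\in L$. Let $J$ be the ideal of $\Z A$ generated by the elements $1-\lambda$, where $\lambda$ runs over $\Lambda$ or, equivalently, over any generating set of $\Lambda$. Elements of $L$ and their images in $V$ are denoted by the same letters.

\begin{lemma}\label{lm:pairs}
A sum of signed edges lies in $JC$ if and only if its terms can be split into pairs of the form $\{e,-\lambda e\}$ with $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
The group $C/JC$ is a direct sum of cyclic groups, one for each $L$-orbit of edges. They are infinite if $-1\notin\Lambda$ and have order $2$ otherwise. Each signed edge maps to a generator of one summand, and two signed edges have opposite images exactly when they form a pair as above.
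\end{proof}

\subsection{An obstruction modulo $2$}

For a function $\varphi$ from $A$ to an abelian group, let $\nabla\varphi$ be the additive map on $C$ with $\nabla\varphi(e)=\varphi(e^+)-\varphi(e^-)$. It vanishes on $Z$. Choose a function $\rho\colon A\to V$ which is \emph{equivariant}, that is, $\rho(v+\ell)=\rho(v)+\ell$ for all $\ell\in L$. Its value at one point of each coset of $L$ can be chosen freely. Define an additive map
\[
\omega\colon C\to V\otimes V,\qquad \omega(e)=\rho(e^-)\otimes\nabla\rho(e).
\]
Since $\nabla\rho$ is $L$-invariant and signs are immaterial in $V\otimes V$, we have
\begin{equation}\label{eq:omega}
\omega\bigl((t^\ell\pm1)\gamma\bigr)=\ell\otimes\nabla\rho(\gamma)
\qquad(\ell\in L,\ \gamma\in C).
\end{equation}

\begin{lemma}\label{lm:kernel}
$JZ=Z\cap JC\cap\ker\omega$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ follows from \eqref{eq:omega}. For the converse we first choose generators of $J$. If $-1\in\Lambda$, take any basis $b_1,\dots,b_r$ of $L$ and put $f_0=2$. Otherwise $\Lambda=\{\chi(\ell)t^\ell\mid \ell\in L\}$ for a character $\chi\colon L\to\{\pm1\}$, which is non-trivial since $g\ge1$. In that case take a basis $b_0,b_1,\dots,b_r$ of $L$ with $\chi(b_0)=-1$ and $\chi(b_i)=1$ for $i\ge1$, and put $f_0=1+t^{b_0}$. In both cases put $f_i=t^{b_i}-1$ for $i\ge1$, and let $\pi_i$ be the chain of a path from $0$ to $b_i$. Then $J=(f_0,\dots,f_r)$. The sequence $f_1,\dots,f_r,f_0$ is regular in the Laurent polynomial ring $\Z L$, and hence in $\Z A$, which is free over $\Z L$.

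Let $\zeta=\sum_{i=0}^r f_i\gamma_i$ be a cycle with $\omega(\zeta)=0$. Then $\sum_i f_i\,\partial\gamma_i=0$. The Koszul complex of a regular sequence is exact in positive degrees \cite[Theorem 16.5]{Matsumura}, so
\[
\partial\gamma_i=\sum_{j=0}^r q_{ij}f_j
\]
for some matrix $(q_{ij})$ over $\Z A$ which is alternating (skew-symmetric with zero diagonal). Put $n_{ij}=\varepsilon(q_{ij})$. Applying $\varepsilon$ gives $2n_{i0}=0$, so $n_{i0}=n_{0i}=0$. Choose an alternating matrix of chains $\theta_{ij}$ with $\partial\theta_{ij}=q_{ij}-n_{ij}$. Then the chains
\[
\gamma_i'=\gamma_i-\sum_{j\ge0}f_j\theta_{ij}-\sum_{j\ge1}n_{ij}\pi_j
\]
are cycles, and
\[
\zeta=\sum_{i\ge0}f_i\gamma_i'+\sum_{1\le i<j}n_{ij}\zeta_{ij},
\qquad\text{where }\zeta_{ij}=f_i\pi_j-f_j\pi_i\in Z .
\]
By \eqref{eq:omega}, $\omega(\zeta_{ij})=b_i\otimes b_j+b_j\otimes b_i$. These tensors are linearly independent over $\F_2$, so all $n_{ij}$ are even.

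It remains to check that $2\zeta_{ij}\in JZ$. This is clear if $f_0=2$. Otherwise put $f=t^{b_0}-1$. Then $2=f_0-f$ and
\[
f\zeta_{ij}=f_i(f\pi_j-f_j\pi_0)-f_j(f\pi_i-f_i\pi_0)\in JZ. \qedhere
\]
\end{proof}

For $v\in A$ put
\[
\eta_j(v)=\omega\bigl(t^v\sigma(c_j)\bigr)+\bar c_j\otimes\rho(v).
\]
By \eqref{eq:omega},
\begin{equation}\label{eq:eta}
\eta_j(v+\ell)=\eta_j(v)+\ell\otimes\bar c_j+\bar c_j\otimes\ell\qquad(\ell\in L).
\end{equation}
We call a pair $(u,w)\in A^g\times A^m$ \emph{admissible} if
\begin{gather}
2\sum_i u_i+\sum_j\bar c_j=0, \tag{A1}\label{A1}\\
\sum_j t^{w_j}\sigma(c_j)\in JC, \tag{A2}\label{A2}\\
\sum_i u_i\otimes u_i+\sum_{k<j}\bar c_j\otimes\bar c_k+\sum_j\eta_j(w_j)=0
\quad\text{in }V\otimes V. \tag{A3}\label{A3}
\end{gather}

\begin{proposition}\label{pr:reduction}
Admissibility does not depend on the choice of $\rho$. Equation \eqref{eq:nonor} is solvable in $M_n$ if and only if an admissible pair exists.
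\end{proposition}

\begin{proof}
For a tuple $\mathbf y=(x_i,z_j)$ in $M_n$ put
\[
u_i=\bar x_i,\qquad p_j=2\sum_iu_i+\sum_{k<j}\bar c_k,\qquad w_j=p_j+\bar z_j .
\]
Every pair $(u,w)$ arises in this way. We show that $(u,w)$ is admissible if and only if $\mathbf y$ is congruent to a solution modulo $M_n'$.

Condition \eqref{A1} says that $W(\mathbf y)\in M_n'$, so assume that it holds. By Lemma \ref{lm:lift}, we need to know when the cycle $\zeta=\sigma(W(\mathbf y))$ lies in $JZ$. We have
\[
\zeta=\sum_i t^{2(u_1+\dots+u_{i-1})}(1+t^{u_i})\sigma(x_i)
+\sum_j\Bigl(t^{p_j}(1-t^{\bar c_j})\sigma(z_j)+t^{w_j}\sigma(c_j)\Bigr).
\]
Thus $\zeta\in JC$ is equivalent to \eqref{A2}. By \eqref{eq:omega},
\[
\omega(\zeta)=\sum_iu_i\otimes u_i+\sum_j\bar c_j\otimes\rho(p_j)+\sum_j\eta_j(w_j).
\]
In $V$ we have $\rho(p_j)=\rho(0)+\sum_{k<j}\bar c_k$ and, by \eqref{A1}, $\sum_j\bar c_j=0$. So $\omega(\zeta)=0$ is equivalent to \eqref{A3}. Now apply Lemma \ref{lm:kernel}.
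\end{proof}

\subsection{Restricting the elements $w_j$}

\begin{lemma}\label{lm:shift}
Let $S\subseteq\{1,\dots,m\}$ and suppose that $\sum_{j\in S}t^{w_j}\sigma(c_j)\in JC$. Then $\sum_{j\in S}\eta_j(w_j+v)=\sum_{j\in S}\eta_j(w_j)$ for every $v\in A$.
\end{lemma}

\begin{proof}
The function $\rho'(\cdot)=\rho(\cdot+v)$ is equivariant. If $\omega'$ and $\eta_j'$ are defined from $\rho'$, then $\eta_j(w_j+v)=\eta_j'(w_j)$. The difference $\varphi=\rho'-\rho$ is constant on the cosets of $L$, and for every edge $e$
\[
\omega'(e)-\omega(e)=\nabla(\rho\otimes\varphi)(e)-\nabla\rho(e)\otimes\varphi(e^+)+\varphi(e^-)\otimes\nabla\rho'(e).
\]
The last two terms are $L$-invariant and take values in an $\F_2$-space, so their additive extensions vanish on $JC$. The first term takes the value $\bar c_j\otimes\varphi(w_j)$ on $t^{w_j}\sigma(c_j)$, since this is a path from $w_j$ to $w_j+\bar c_j$. The second summand of $\eta_j(w_j)$ also changes by $\bar c_j\otimes\varphi(w_j)$ when $\rho$ is replaced by $\rho'$. The two changes cancel.
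\end{proof}

Let $P\subset A$ consist of the images of all prefixes of the words $c_j$, and let $\Delta_k$ be the set of sums of $k$ elements of $P-P$. Put $\Delta=\Delta_{2m}$. This set contains all $\bar c_j$ and all $\Delta_k$ with $k\le 2m$. It has at most $(D+1)^{4m}$ elements, each of $\ell^1$-norm at most $4mD$.

\begin{proposition}\label{pr:w}
If \eqref{eq:nonor} is solvable, then there is an admissible pair with $w_j\in\Delta_{m-1}+L$ for all $j$.
\end{proposition}

\begin{proof}
Take an admissible pair and split the $D$ signed edges in \eqref{A2} into pairs by Lemma \ref{lm:pairs}. Join indices $j$ and $k$ if an edge of the $j$th path is paired with an edge of the $k$th path. In that case $w_j-w_k\in\Delta_1+L$. Each connected component $S$ of the resulting graph satisfies the hypothesis of Lemma \ref{lm:shift}. So we keep admissibility if we choose $k\in S$ and subtract $w_k$ from all $w_j$ with $j\in S$. Do this for every component.
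\end{proof}

\subsection{Restricting the subgroup $L$}

\begin{proposition}\label{pr:L}
If \eqref{eq:nonor} is solvable, then there is an admissible pair such that $w_j\in\Delta+L$ for all $j$ and $\gp{L\cap\Delta}$ has finite index in $L$.
\end{proposition}

\begin{proof}
Take $(u,w)$ from Proposition \ref{pr:w} and write $w_j=s_j+\ell_j$ with $s_j\in\Delta_{m-1}$ and $\ell_j\in L$. Let $L_1$ be the intersection of $L$ with the rational span of $L\cap\Delta$. As $L/L_1$ is torsion-free, there is a retraction $\psi\colon L\to L_1$. Put
\[
u_i'=\psi(u_i),\qquad w_j'=s_j+\psi(\ell_j).
\]
Since $\psi$ fixes all $\bar c_j$, the tuple $u'$ satisfies \eqref{A1} and its associated subgroup is $L_1$. Its group of units $\Lambda_1$ is the image of $\Lambda$ under $\pm t^\ell\mapsto\pm t^{\psi(\ell)}$. It remains to verify \eqref{A2} and \eqref{A3} for $(u',w')$.

Split the signed edges in \eqref{A2} for $(u,w)$ into pairs. Consider a pair $\{e,-\lambda e\}$ whose edges lie on the $j$th and $k$th paths. Their initial points are $\ell_j+y$ and $\ell_k+y'$, with $y\in s_j+P$ and $y'\in s_k+P$. Then $\lambda=\pm t^{\ell_k-\ell_j+y'-y}$. Hence $y'-y$ lies in $L\cap\Delta$ and is fixed by $\psi$. So the corresponding signed edges for $w'$ form a pair $\{e',-\lambda'e'\}$, where $\lambda'\in\Lambda_1$ is the image of $\lambda$. This gives \eqref{A2}.

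By \eqref{eq:eta}, condition \eqref{A3} for $(u,w)$ reads
\[
\sum_i u_i\otimes u_i+\sum_{k<j}\bar c_j\otimes\bar c_k
+\sum_j\bigl(\eta_j(s_j)+\ell_j\otimes\bar c_j+\bar c_j\otimes\ell_j\bigr)=0 .
\]
Let $\bar\psi\colon V\to L_1/2L_1$ be induced by $\psi$. The function $\bar\psi\circ\rho$ is equivariant for $L_1$. Applying $\bar\psi\otimes\bar\psi$ to the last equality, we get \eqref{A3} for $(u',w')$ with respect to this function.
\end{proof}

\section{Solution of the reduced problem}

We do not have to bound the elements $u_i$, because it is enough to know them modulo $2L$. By \eqref{A1} we may assume that $u_*=-\frac12\sum_j\bar c_j$ lies in $A$. Put $Q=\gp{u_*,\bar c_1,\dots,\bar c_m}$. A \emph{certificate} consists of a subgroup $L$ with $Q\le L\le A$ and tuples $v\in L^g$, $w\in A^m$ such that:
\begin{enumerate}
\item[(B1)] $L/Q$ can be generated by $g-1$ elements;
\item[(B2)] $\sum_iv_i\equiv u_*\pmod{2L}$ and $L=\gp{v_1,\dots,v_g}+Q+2L$;
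\item[(B3)] \eqref{A2} and \eqref{A3} hold with $v_i$ in place of $u_i$, where $V=L/2L$ and $\Lambda$ is generated by all $-t^{v_i}$, all $t^{\bar c_j}$ and all $t^{2\ell}$ with $\ell\in L$.
\end{enumerate}
These conditions are symmetric in the $v_i$. In view of \eqref{eq:eta}, they depend only on the classes of $v_i$ and $w_j$ modulo $2L$.

\begin{proposition}\label{pr:cert}
If $(u,w)$ is admissible, then $(L,u,w)$ is a certificate. Conversely, if a certificate exists, then \eqref{eq:nonor} is solvable.
\end{proposition}

\begin{proof}
The first claim holds because $u_1+\dots+u_g=u_*\in Q$. Let $(L,v,w)$ be a certificate, and let $\tau_1,\dots,\tau_{g-1}$ generate $T=L/Q$. Both $(\tau_i)_{i<g}$ and $(v_i)_{i<g}$ give spanning tuples of $T/2T=L/(Q+2L)$. Any two such tuples differ by a matrix in $GL_{g-1}(\F_2)$. That matrix is a product of elementary matrices and so lifts to $GL_{g-1}(\Z)$. We may therefore assume that $\tau_i$ and $v_i$ have the same image in $T/2T$.

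For $i<g$ we can now choose $u_i\in v_i+2L$ which maps to $\tau_i$. Put $u_g=u_*-\sum_{i<g}u_i$. Then $u_g\in v_g+2L$ by (B2), condition \eqref{A1} holds, and the elements $u_i,\bar c_j$ generate $L$. The group of units associated with $u$ is the one in (B3). Hence $(u,w)$ is admissible.
\end{proof}

\section{Complexity analysis}\label{se:complexity}

We now prove Theorems \ref{th:NP} and \ref{th:P}. As explained in the Introduction, only equations \eqref{eq:nonor} need to be considered. The size of the input is taken to be $D+g+m+n$.

\smallskip
\emph{The size of a certificate.}
Suppose that the equation is solvable, and take the certificate given by Propositions \ref{pr:L} and \ref{pr:cert}. The rank $r$ of $L$ is at most $\min(n,g+m)$, and $L$ contains linearly independent vectors $y_1,\dots,y_r\in\Delta$. The index $q$ of $\gp{y_1,\dots,y_r}$ in $L$ divides every $r\times r$ minor of the matrix formed by these vectors. So $q\le(4mD)^r$ by Hadamard's inequality. A reduced triangular basis of $L$ with respect to $y_1,\dots,y_r$ consists of vectors
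\begin{equation}\label{eq:basis}
\frac1q\,(k_1y_1+\dots+k_ry_r),\qquad k_i\in\{0,1,\dots,q\}.
\end{equation}
Let $\Sigma$ be the set of the $2^r$ sums of subsets of this basis. Reducing modulo $2L$, we may assume that $v_i\in\Sigma$ and $w_j\in\Delta+\Sigma$. Written in binary, this certificate has polynomial size.

\smallskip
\emph{Verification.}
Hermite and Smith normal forms are computable in polynomial time \cite{KB}. This lets us test membership in $L$, find coordinates in $L$, and check (B1) and (B2). For $\ell\in L$, we have $(-1)^\epsilon t^\ell\in\Lambda$ if and only if $(\ell,\epsilon)$ lies in the span of the vectors $(v_i,1)$ and $(\bar c_j,0)$ in $V\oplus\F_2$. So \eqref{A2} can be checked by deleting pairs as in Lemma \ref{lm:pairs}, in any order. Condition \eqref{A3} involves the values of $\rho$ at no more than $D+m$ points. We sort these points into cosets of $L$ and let $\rho$ vanish at one point of each coset. Thus the problem belongs to $\NP$.

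\smallskip
\emph{Polynomial cases.}
In both cases of Theorem \ref{th:P}, the numbers $m$ and $r$ are bounded. Then $\Delta$ and all bases of the form \eqref{eq:basis} with $q\le(4mD)^r$ can be listed in polynomial time. For each basis there are at most $(2^r|\Delta|)^m$ tuples $w$ and, up to order, at most $(g+1)^{2^r}$ tuples $v$. Trying all of them proves Theorem \ref{th:P}.

\smallskip
\emph{Hardness in genus $1$.}
We use a packing argument of the kind found in \cite{LU16,MU,UW1}. An instance of \textsc{3-Partition} consists of positive integers $K,k_1,\dots,k_{3q}$ with $\sum k_j=qK$ and $K/4<k_j<K/2$. It asks whether the $k_j$ can be divided into $q$ groups of sum $K$, and it is $\NP$-complete with the numbers written in unary \cite{GJ}. In $M_2=\gp{a,b}$ put
\[
c_0=\prod_{i=0}^{q-1}a^{i(K+1)}[a^K,b]\,a^{-i(K+1)},\qquad c_j=[a^{k_j},b]\quad(1\le j\le 3q),
\]
and consider the equation $x^2\prod_{j=0}^{3q}z_jc_jz_j^{-1}=1$. In any solution $x\in M_2'$. So a solution exists if and only if some translates of the cycles $\sigma(c_j)$ add up to an element of $2Z$.

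In the basis of unit squares, $\sigma(c_j)$ is a row of $k_j$ squares for $j\ge1$, and $\sigma(c_0)$ consists of $q$ separated rows of $K$ squares. Since $\sum k_j=qK$, cancellation modulo $2$ means that the former rows tile the latter. This is possible exactly for positive instances. As $M_2$ is a retract of $M_n$, the same holds in $M_n$. Theorem \ref{th:NP} is proved.

\section{Undecidability in derived length at least $3$}

In this section we prove Theorem \ref{th:undec}; the notation of Sections \ref{se:abelian}--\ref{se:complexity} is no longer in force. The main step is Proposition \ref{pr:force}. It shows that a spherical equation in $S_{2,3}$ can require the conjugates of its coefficients to generate a subgroup of $M_2$ containing prescribed elements.

\subsection{Cyclic submodules}

The first lemma is a standard consequence of Valiant's construction \cite{Valiant}; compare \cite{BFS}.

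\begin{lemma}\label{lm:matrix}
There are $k$ and $l$ such that no algorithm decides whether given integer $k\times k$ matrices $T_1,\dots,T_l$ have an integer linear combination in $GL_k(\Z)$.
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $f(\tau,\xi_1,\dots,\xi_s)$ such that the set of $\tau\in\Z$ for which $f$ has a zero $\xi\in\Z^s$ is not recursive. Join two vertices $o,o'$ by internally disjoint directed paths, one for each monomial of $1+f^2$. Label the edges of each path by the coefficient and the variables of its monomial. If $\Phi$ is the labelled adjacency matrix, then $\det(1-\Phi)=1$ and the $(o,o')$-entry of $(1-\Phi)^{-1}$ is $1+f^2$. By Cramer's rule, some submatrix of $1-\Phi$ has determinant $\pm(1+f^2)$.

For a given $\tau$, write this submatrix as $\Phi_0+\sum\xi_i\Phi_i$. The block diagonal matrix $\mathrm{diag}(\xi_0,\ \xi_0\Phi_0+\sum\xi_i\Phi_i)$ is linear in $\xi_0,\dots,\xi_s$. It is invertible over $\Z$ if and only if $\xi_0=\pm1$ and $f(\tau,\xi_0\xi_1,\dots,\xi_0\xi_s)=0$.
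\end{proof}

Fix such $k$ and $l$. Let $R=\Z[X^{\pm1},Y^{\pm1}]$, $x=X-1$, $y=Y-1$ and $I=(x,y)$. Let $U$ be the free $R$-module with basis $\kappa_1,\dots,\kappa_l$. The graded ring $\bigoplus I^i/I^{i+1}$ is the domain $\Z[x,y]$. Hence, for $f\in R$ and $v\in U$,
\begin{equation}\label{eq:order}
f\notin I^{i+1},\quad v\notin I^{j+1}U\quad\Longrightarrow\quad fv\notin I^{i+j+1}U .
\end{equation}
Put $r=(k+1)l+k(l-1)$.

\begin{proposition}\label{pr:module}
No algorithm decides, given $e_1,\dots,e_r\in U$ generating a submodule $E\supseteq I^kU$, whether there is $v\in U$ with
\begin{equation}\label{eq:cyclic}
I^{k-1}U\subseteq E+Rv .
\end{equation}
\end{proposition}

\begin{proof}
The elements
\begin{equation}\label{eq:monomials}
x^{i-1}y^{k-i}\kappa_j\qquad(1\le i\le k,\ 1\le j\le l)
\end{equation}
form a $\Z$-basis of $I^{k-1}U/I^kU$. Given $T_1,\dots,T_l$, let $\beta\colon I^{k-1}U\to\Z^k$ be the additive map that vanishes on $I^kU$ and sends \eqref{eq:monomials} to the $i$th column of $T_j$. If $\beta$ is not onto, which we can check, then no combination of the $T_j$ is invertible. So assume that $\beta$ is onto and put $E=\ker\beta$. This is a submodule. We can compute $r$ generators for it: the $(k+1)l$ monomial generators of $I^kU$, and lifts of a $\Z$-basis of $E/I^kU$.

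Condition \eqref{eq:cyclic} says that $\beta(Rv\cap I^{k-1}U)=\Z^k$. This fails for $v\in I^kU$. If $v\in I^hU\setminus I^{h+1}U$ with $h<k$, then $Rv\cap I^{k-1}U=I^{k-1-h}v$ by \eqref{eq:order}. The image of this set under $\beta$ is generated by $k-h$ elements, so \eqref{eq:cyclic} requires $h=0$. Finally, if $v\equiv\sum\xi_j\kappa_j$ modulo $IU$ with $\xi_j\in\Z$, then $\beta(I^{k-1}v)$ is generated by the columns of $\sum\xi_jT_j$. Thus \eqref{eq:cyclic} holds if and only if $\sum\xi_jT_j\in GL_k(\Z)$.
\end{proof}

\subsection{Imposing membership conditions}

Let $F$ be free on $a,b$. Put $G=F/F'''=S_{2,3}$, $N=G''$ and $B=G/N=M_2$. We use the same letter for an element and its images in quotients.

Fix $p\ge5$. The \emph{height} of an element is its exponent sum in $a$, taken modulo $p$. Let $B_p\trianglelefteq B$ be the subgroup of elements of height $0$, and put
\[
X=a^p,\qquad Y=b,\qquad \kappa_i=a^i[a,b]a^{-i}\quad(0\le i<p).
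\]
Then $\Z[B_p/B']=R$. By Section \ref{se:chains}, $B'$ is a free $R$-module with basis $\kappa_0,\dots,\kappa_{p-1}$. In this module $[X,Y]=\kappa_0+\dots+\kappa_{p-1}$.

Let $\delta\colon F\to\Z B$ be the Fox derivative with respect to $b$, so that
\[
\delta(a)=0,\qquad\delta(b)=1,\qquad\delta(uv)=\delta(u)+u\,\delta(v).
\]
It is additive on $F''$, and hence is well defined on $G$. Its restriction to $N$ is a homomorphism of left $\Z B$-modules. Put $\nu_{ij}=[\kappa_i,\kappa_j]\in N$. Since $\delta(\kappa_i)=a^{i+1}-\kappa_ia^i$, we have
\begin{equation}\label{eq:nu}
\delta(\nu_{ij})=(1-\kappa_j)(a^{i+1}-\kappa_ia^i)-(1-\kappa_i)(a^{j+1}-\kappa_ja^j).
\end{equation}
For $H\le B$, the free abelian group $\Z[H\backslash B]$ on the right cosets of $H$ is a right $\Z B$-module. For cyclic $H$, passing to these cosets is the usual approach to conjugacy in $F/N'$; see \cite{GSU}.

\begin{lemma}\label{lm:rigid}
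Let $H\le B_p$ be generated by at most $p$ elements, and let $HB'=B_p$. If cosets $\xi,\xi'\in H\backslash B$ satisfy $\xi\,\delta(\nu_{ij})=\xi'\delta(\nu_{ij})$ for all $0\le i,j<p$, then $\xi=\xi'$.
\end{lemma}

\begin{proof}
The preimage of $B_p$ in $F$ is free of rank $p+1$ and contains $F'$. So its derived subgroup contains $F''$, and $B_p$ maps onto $\Z^{p+1}$. Hence $H\ne B_p$, and $H\cap B'$ is a proper $R$-submodule of $B'$. Let $\xi=Hz$. The elements $z\kappa_jz^{-1}$ form an $R$-basis of $B'$, so they do not all lie in $H$. Fix $j$ with $\xi\kappa_j\ne\xi$.

Cosets of $H$ have well-defined heights. Let $h$ and $h+s$ be the heights of $\xi$ and $\xi'$. As $p\ge5$, we can choose $i$ with
\[
i+1\not\equiv j,\ j+1,\ j+s,\ j+s+1\pmod p .
\]
By \eqref{eq:nu}, the part of $\xi\,\delta(\nu_{ij})$ of height $h+i+1$ is $(\xi-\xi\kappa_j)a^{i+1}\ne0$. The terms of $\xi'\delta(\nu_{ij})$ have heights $h+s+t$ with $t\in\{i,i+1,j,j+1\}$. Therefore $s\in\{0,1\}$. Exchanging $\xi$ and $\xi'$ in the whole argument gives $-s\in\{0,1\}$, so $s=0$.

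Comparing the parts of height $h+i+1$, we now get $\xi-\xi\kappa_j=\xi'-\xi'\kappa_j$. Both sides are non-zero, so $\xi=\xi'$.
\end{proof}

Let $h_1,\dots,h_m\in G$, with $m\le p$, be elements of height $0$ which include $X$ and $Y$. For $z\in G^m$ put
\[
H(z)=\gp{z_1h_1z_1^{-1},\dots,z_mh_mz_m^{-1}}\le B .
\]
This subgroup satisfies the hypotheses of Lemma \ref{lm:rigid}. Let $\mathcal T$ be a finite set of triples $(i,j,g)$ with $1\le i,j\le m$ and $g\in B$. We say that $z$ \emph{respects} $\mathcal T$ if $H(z)z_ig=H(z)z_j$ for all $(i,j,g)\in\mathcal T$.

\begin{proposition}\label{pr:force}
Given $h_1,\dots,h_m$ and $\mathcal T$, one can compute $c_1,\dots,c_m\in G$ such that the equation
\begin{equation}\label{eq:sph}
z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1}=1
\end{equation}
has the following properties in $G$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:sph} respects $\mathcal T$.
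\item[(ii)] If some solution of $\prod_i z_ih_iz_i^{-1}=1$ respects $\mathcal T$, then \eqref{eq:sph} is solvable.
\end{enumerate}
\end{proposition}

\begin{proof}
List all combinations of a triple from $\mathcal T$ with one of the elements $\nu_{ij}$ as $(i_s,j_s,g_s;\nu_s)$, $s=1,\dots,S$. Choose an integer $q>\max(16,\sum|h_i|)$. Define elements of the module $N$ by
\[
\mu_i=\sum_{s:\,i_s=i}q^s\,g_s\cdot\nu_s-\sum_{s:\,j_s=i}q^s\,\nu_s ,
\]
and put $c_i=\mu_ih_i$. Note that $c_i=h_i$ in $B$.

(i) Let $z$ be a solution and $H=H(z)$. Apply $\delta$ to \eqref{eq:sph} and let the result act on the coset $H$. Since $\delta(z_ic_iz_i^{-1})=(1-z_ic_iz_i^{-1})\delta(z_i)+z_i\delta(c_i)$ and $z_ic_iz_i^{-1}\in H$, we get $\sum_iHz_i\,\delta(c_i)=0$. That is,
\[
\sum_iHz_i\,\delta(h_i)+\sum_{s=1}^S q^s\,(Hz_{i_s}g_s-Hz_{j_s})\,\delta(\nu_s)=0 .
\]
This has the form $\sum_{s=0}^Sq^s\theta_s=0$ with $\theta_s\in\Z[H\backslash B]$. The coefficients of $\theta_0$ are at most $\sum|h_i|$ in absolute value. By \eqref{eq:nu}, those of the other $\theta_s$ are at most $16$. Reducing modulo $q$ repeatedly, we find that all $\theta_s$ vanish. So Lemma \ref{lm:rigid} gives $Hz_ig=Hz_j$ for every $(i,j,g)\in\mathcal T$.

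(ii) Let $z$ be the given solution and $H=H(z)$. The right ideal $J$ of Lemma \ref{lm:lift} contains $1-h$ for all $h\in H$. Hence $h\cdot\mu\equiv\mu$ modulo $J\cdot N$ for all $h\in H$ and $\mu\in N$. Put $t_i=\prod_{j<i}z_jh_jz_j^{-1}$. The value of the left-hand side of \eqref{eq:sph} at $z$ is
\[
\sum_i t_iz_i\cdot\mu_i\equiv\sum_iz_i\cdot\mu_i
=\sum_sq^s(z_{i_s}g_s-z_{j_s})\cdot\nu_s\equiv0\pmod{J\cdot N},
\]
because $t_i\in H$ and $z_{i_s}g_s\in Hz_{j_s}$. By Lemma \ref{lm:lift}, equation \eqref{eq:sph} is solvable.
\end{proof}

\subsection{The case of $S_{2,3}$}

Put $m=m_0=2r+6$ and $p=m$. Then $p>l$, and we identify $U$ with the submodule of $B'$ spanned by $\kappa_1,\dots,\kappa_l$. We have $B'=U\oplus U_0$, where $U_0$ is spanned by $[X,Y],\kappa_{l+1},\dots,\kappa_{p-1}$.

Let $e_1,\dots,e_r$ be an input for the problem of Proposition \ref{pr:module}. Choose $\tilde e_i\in G$ mapping to $xe_i\in B'$, and put
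\[
(h_1,\dots,h_m)=(X,X^{-1},Y,Y^{-1},\tilde e_1,\tilde e_1^{-1},\dots,\tilde e_r,\tilde e_r^{-1},X,X^{-1}).
\]
Let $\mathcal T$ consist of the triples
\[
(i,1,1)\ \text{ for } i\le m-2,\qquad (m,m-1,1),\qquad (1,1,x\gamma),
\]
where $\gamma$ runs over the generators \eqref{eq:monomials} of $I^{k-1}U$. Together with Proposition \ref{pr:module}, the following statement proves Theorem \ref{th:undec} for $S_{2,3}$.

\begin{proposition}
The equation \eqref{eq:sph} built from these data is solvable in $G$ if and only if \eqref{eq:cyclic} holds for some $v\in U$.
\end{proposition}

\begin{proof}
For $w\in B$ put $H_w=\gp{X,Y,xe_1,\dots,xe_r,wXw^{-1}}\le B$. Write $w=b^iw'a^j$ with $w'\in B'$. Since $b=Y$, $a$ commutes with $X$, and $[w',X]=-xw'$, we have
\begin{equation}\label{eq:Hw}
H_w=\gp{X,Y,xe_1,\dots,xe_r,xw'}.
\end{equation}

Suppose that $v$ satisfies \eqref{eq:cyclic}. Put $z_i=1$ for $i\le m-2$, and let $z_{m-1}=z_m$ be a lift of $v$ to $G$. Then $\prod_i z_ih_iz_i^{-1}=1$. Moreover, $H(z)=H_v$ contains $x(E+Rv)\supseteq xI^{k-1}U$. So $z$ respects $\mathcal T$, and \eqref{eq:sph} is solvable by Proposition \ref{pr:force}(ii).

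Conversely, let $z$ be a solution of \eqref{eq:sph}. Multiplying all $z_i$ on the left by $z_1^{-1}$, we may assume that $z_1=1$. Put $H=H(z)$ and $w=z_{m-1}$. By Proposition \ref{pr:force}(i), $H$ contains $z_1,\dots,z_{m-2}$, the element $z_mw^{-1}$, and all $x\gamma$. It follows that $H_w\le H$, and that each generator $z_ih_iz_i^{-1}$ of $H$ is conjugate in $H$ to an element of $H_w$. Thus $H=H_w[H,H]$.

A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So $H$ and $H_w$ have the same image in the nilpotent group
\[
B_p/(I^{k+1}U\oplus U_0)\simeq(U/I^{k+1}U)\rtimes\Z^2,
\]
where $\Z^2$ is generated by $X$ and $Y$. Let $v$ be the $U$-component of $w'$. By \eqref{eq:Hw}, the image of $H_w$ meets $U/I^{k+1}U$ in the image of $x(E+Rv)$. Therefore $x\gamma\in x(E+Rv)+I^{k+1}U$ for each $\gamma$. By \eqref{eq:order}, we get $\gamma\in E+Rv+I^kU=E+Rv$. This is \eqref{eq:cyclic}.
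\end{proof}

\subsection{The general case}

\begin{lemma}\label{lm:up}
For every $m$ there is an endomorphism $\alpha$ of $F$ with the following property. For all $d\ge1$ and $c_1,\dots,c_m\in F$, the equation $\prod_i z_ic_iz_i^{-1}=1$ is solvable in $S_{2,d}$ if and only if $\prod_i z_i\alpha(c_i)z_i^{-1}=1$ is solvable in $S_{2,d+1}$.
\end{lemma}

\begin{proof}
Put $b_i=a^{2^i}ba^{-2^i}$ and
\[
\alpha(a)=b_1b_2^{-1}\cdots b_{2m-1}b_{2m}^{-1},\qquad
\alpha(b)=b_{2m+1}b_{2m+2}^{-1}\cdots b_{4m-1}b_{4m}^{-1}.
\]
Since $\alpha(F)\le F'$, the map $\alpha$ induces a homomorphism $S_{2,d}\to S_{2,d+1}$. This gives the ``only if'' part.

Now let $z_i\in F$ satisfy $\prod_i z_i\alpha(c_i)z_i^{-1}\in F^{(d+1)}$. In the Cayley graph of $\Z^2$, draw the loops reading $\alpha(a)$ and $\alpha(b)$ at each of the distinct points among $\bar z_1,\dots,\bar z_m$. There are at most $2m$ loops. Each passes once through each of $2m$ different $b$-edges. A non-zero integer is a difference of two powers of $2$ in at most one way, so two of the loops share at most one $b$-edge. Hence every loop has a $b$-edge that lies on no other loop.

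Choose one such edge on each loop. Label it by $a^{\pm1}$ or $b^{\pm1}$, and label all remaining edges of the graph by $1$, so that the product of the labels is $a$ along each $\alpha(a)$-loop and $b$ along each $\alpha(b)$-loop. Here an edge traversed backwards contributes the inverse of its label. For $u\in F$, let $\theta(u)\in F$ be the product of the labels along the path that reads $u$ from the origin. Then
\[
\theta\bigl(z_i\alpha(c_i)z_i^{-1}\bigr)=\theta(z_i)\,c_i\,\theta(z_i)^{-1}.
\]
The restriction of $\theta$ to $F'$ is a homomorphism, so it maps $F^{(d+1)}=(F')^{(d)}$ into $F^{(d)}$. Thus the elements $\theta(z_i)$ solve the first equation in $S_{2,d}$.
\end{proof}

By Lemma \ref{lm:up} and induction, Theorem \ref{th:undec} holds for all groups $S_{2,d}$ with $d\ge3$, with the same $m_0$. It then holds for $S_{n,d}$, which retracts onto $S_{2,d}$. This completes the proofs of Theorems \ref{th:undec} and \ref{th:main}.

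\section{Open problems}

Our number $m_0$ comes from a universal Diophantine equation, and we have not tried to make it small. Spherical equations with two coefficients express conjugacy, which is decidable in $S_{n,d}$ (see \cite{GSU}). Are spherical equations with three coefficients decidable?

The proof of Theorem \ref{th:undec} uses the many coefficients to control the subgroup $H(z)$. It does not apply to equations of positive genus with one coefficient. In particular, we do not know whether commutator length is computable in $S_{n,d}$ for $d\ge3$.

\begin{thebibliography}{99}

\bibitem{AR}
M.~Akhavan-Malayeri, A.~H.~Rhemtulla, \emph{Commutator length of abelian-by-nilpotent groups}, Glasgow Math. J. \textbf{40} (1998), 117--121.

\bibitem{BFS}
J.~F.~Buss, G.~S.~Frandsen, J.~O.~Shallit, \emph{The computational complexity of some problems of linear algebra}, J. Comput. System Sci. \textbf{58} (1999), 572--596.

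\bibitem{Dong}
R.~Dong, \emph{Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups}, arXiv:2406.08480.

\bibitem{GJ}
M.~R.~Garey, D.~S.~Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{GMO}
A.~Garreta, A.~Miasnikov, D.~Ovchinnikov, \emph{Diophantine problems in solvable groups}, Bull. Math. Sci. \textbf{10} (2020).

\bibitem{GSU}
F.~Gul, M.~Sohrabi, A.~Ushakov, \emph{Magnus embedding and algorithmic properties of groups $F/N^{(d)}$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6189--6206.

\bibitem{KB}
R.~Kannan, A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem{KLM}
O.~Kharlampovich, L.~L\'opez, A.~Miasnikov, \emph{Diophantine problem in some metabelian groups}, arXiv:1903.10068 (corrected version).

\bibitem{LU16}
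I.~Lysenok, A.~Ushakov, \emph{Spherical quadratic equations in free metabelian groups}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1383--1390.

\bibitem{LU21}
I.~Lysenok, A.~Ushakov, \emph{Orientable quadratic equations in free metabelian groups}, J. Algebra (2021); arXiv:1804.06018.

\bibitem{MU}
R.~Mandel, A.~Ushakov, \emph{Quadratic equations in metabelian Baumslag--Solitar groups}, Internat. J. Algebra Comput. \textbf{33} (2023), 1195--1216.

\bibitem{Mat}
Yu.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MRUV}
A.~Miasnikov, V.~Roman'kov, A.~Ushakov, A.~Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4655--4682.

\bibitem{PDWB}
L.~Pernak, R.~Dong, J.~Ph.~W\"achter, L.~Bartholdi, \emph{Equations in wreath products}, Semigroup Forum \textbf{111} (2025), 512--518.

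\bibitem{Rom79}
V.~Roman'kov, \emph{Equations in free metabelian groups}, Sib. Math. J. \textbf{20} (1979), 469--471.

\bibitem{Rom16}
V.~Roman'kov, \emph{Diophantine questions in the class of finitely generated nilpotent groups}, J. Group Theory \textbf{19} (2016), 497--514.

\bibitem{Romanovskii}
N.~S.~Romanovskii, \emph{Some algorithmic problems for solvable groups}, Algebra and Logic \textbf{13} (1974), 13--16.

\bibitem{UW1}
A.~Ushakov, C.~Weiers, \emph{Quadratic equations in the lamplighter group}, J. Symbolic Comput. \textbf{129} (2025), 102417.

\bibitem{UW2}
A.~Ushakov, C.~Weiers, \emph{Orientable quadratic equations in wreath products}, arXiv:2503.01929.

\bibitem{Valiant}
L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\end{thebibliography}

\end{document}
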